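\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ka}{\kappa}
\newcommand{\ph}{\varphi}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\newcommand{\CV}{\mathcal V}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\proj}{\operatorname{proj}}

\begin{document}

\title{Best polynomial approximation on the simplex in weighted $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the $d$-dimensional simplex, the error of best approximation by polynomials of degree $n$ is shown to be at most $cn^{-r}$ times the sum of the errors of best approximation, of degree $n-r$, of the $r$th derivatives along the edges. The estimate holds for $1\le p\le\infty$ and for a Muckenhoupt class containing the Jacobi weights. We find the exact range of $n$ and, for Jacobi weights in $L^2$, the asymptotically best constant. As a consequence, weighted best approximation is characterized by the $K$-functional of Berens and Xu, which settles a problem left open by Feng, Krattenthaler and Xu.
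\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is weighted polynomial approximation on the simplex
$$
\triangle^d:=\{x=(x_0,\dots,x_d): x_i\ge0,\ x_0+\dots+x_d=1\},
$$
with the measure $dx=dx_1\cdots dx_d$. The Jacobi weight is
$$
W_\ka(x):=x_0^{\ka_0}\cdots x_d^{\ka_d},\qquad \ka_i>-1 .
$$
Let $\Pi_n$ be the space of polynomials of degree at most $n$ on $\triangle^d$, with $\Pi_n=\{0\}$ for $n<0$. For a function $w$ that is positive and finite almost everywhere, and for $1\le p\le\infty$, let $L^p_w$ be the space with norm $\|f\|_{p,w}:=\|wf\|_p$, and put
$$
E_n(f)_{p,w}:=\inf_{P\in\Pi_n}\|f-P\|_{p,w}.
$$
Thus $L^p(W_\ka)$ corresponds to $w=W_\ka^{1/p}$. Let $\CE$ be the set of edges $e=\{i,j\}$, $0\le i<j\le d$, and write
$$
\partial_e:=\partial_i-\partial_j,\qquad \ph_e(x):=\sqrt{x_ix_j}.
$$

Without a weight, best approximation on the simplex was characterized by Ditzian and Totik \cite{DT}, and on all convex polytopes by Totik \cite{To}. For Jacobi weights, Xu \cite{X05} gave a characterization by
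$$
K_r(f;t)_{p,w}:=\inf_g\big\{\|f-g\|_{p,w}+t^r\|(L^\ka)^{r/2}g\|_{p,w}\big\},\qquad w=W_\ka^{1/p},
$$
where $L^\ka$ is the second order operator \eqref{eq:L} below. A more explicit $K$-functional, introduced for $w=1$ by Berens and Xu \cite{BX}, is
$$
K_r^*(f;t)_{p,w}:=\inf_g\Big\{\|f-g\|_{p,w}+t^r\sum_{e\in\CE}\|\ph_e^r\partial_e^rg\|_{p,w}\Big\}.
$$
Dai, Huang and Wang \cite{DHW} compared the two for $r=2$ and $1<p<\infty$. Weighted Bernstein and Markov inequalities on the simplex have been studied recently in \cite{GX,FS}.

The closest earlier work is that of Feng, Krattenthaler and Xu \cite{FKX}. For $d=2$, $p=2$, $w=W_\ka^{1/2}$ and $n\ge3r$, they proved
\begin{equation}\label{eq:main}
E_n(f)_{p,w}\le\frac{c}{(n+1)^r}\sum_{e\in\CE}E_{n-r}(\partial_e^rf)_{p,\,w\ph_e^r}.
\end{equation}
They deduced the characterization by $K_r^*$ in that case, and recorded the weighted $L^p$ characterization as open. Their proof depends on Parseval's identity and on an explicit basis on the triangle. We are not aware of a later extension.

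Our main result (Theorem~\ref{thm:main}) is that \eqref{eq:main} holds for all $d,r\in\NN$, all $1\le p\le\infty$, and all $w$ in a Muckenhoupt class containing the Jacobi weights, if and only if
\begin{equation}\label{eq:N}
n\ge N(d,r):=\begin{cases}(d+1)(r-1)/2,& r\text{ odd},\\ (d+1)(r-2)/2+1,& r\text{ even}.\end{cases}
\end{equation}
On the triangle this reads $n\ge\lfloor3(r-1)/2\rfloor$. The characterization by $K_r^*$ follows in the same generality. We also compare $K_r$ with $K_r^*$ for all $r$ and $1<p<\infty$, and give the form that \eqref{eq:main} takes for an arbitrary doubling weight. Finally, for Jacobi weights in $L^2$ we determine the limit of the best constant in \eqref{eq:main} as $n\to\infty$. On the triangle it is $\max\{1,3^{r/2-1}\}$, whatever the parameters of the weight. We do not determine the best constant for fixed $n$ or for $p\ne2$.

The difficulty in \eqref{eq:main} is that the best approximants to the various $\partial_e^rf$ need not be derivatives of one polynomial. We therefore recover $f$ from these derivatives by operators that have localized kernels and raise the degree of a polynomial by at most $r$. They come from an identity of Berdysheva, Jetter and St\"ockler \cite{BJS1,BJS2} in the theory of Bernstein--Durrmeyer operators.

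These operators are constructed in Section~\ref{sec:2}. The approximation theorems are stated and proved in Section~\ref{sec:3}. The best constant requires an asymptotic result on band matrices, to which Section~\ref{sec:4} is devoted.

\section{Fourier orthogonal expansions on the simplex}\label{sec:2}

Let $\la f,g\ra_\ka:=\int_{\triangle^d}fg\,W_\ka\,dx$, with norm $\|\cdot\|_\ka$. Let $\CV_m^\ka$ be the orthogonal complement of $\Pi_{m-1}$ in $\Pi_m$. The orthogonal projection $\proj_m^\ka$ onto $\CV_m^\ka$ has a polynomial kernel, so it is defined on $L^1(W_\ka)$. For $m<0$ both are zero. We write $|\ka|=\sum_i\ka_i$, denote the unit vectors by $\one_i$, and abbreviate $\ka+\one_i+\one_j$ to $\ka+e$. Thus $W_{\ka+re}=\ph_e^{2r}W_\ka$. The adjoint of $\partial_e$ is
\begin{equation}\label{eq:delta}
\delta_e^\ka g:=-W_\ka^{-1}\partial_e(W_{\ka+e}\,g)=-x_ix_j\partial_eg-\big((\ka_i+1)x_j-(\ka_j+1)x_i\big)g .
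\end{equation}
It is classical \cite[Section 5.3]{DX} that
\begin{equation}\label{eq:L}
L^\ka:=\sum_{e\in\CE}\delta_e^\ka\partial_e\quad\text{acts on $\CV_m^\ka$ as the scalar}\quad\lambda_m:=m(m+|\ka|+d).
\end{equation}

For a word $\be=(e_1,\dots,e_\ell)\in\CE^\ell$, put $\partial_\be=\prod_s\partial_{e_s}$, $\ph_\be=\prod_s\ph_{e_s}$, $\ka+\be=\ka+e_1+\dots+e_\ell$, and
$$
\delta_\be g:=(-1)^\ell W_\ka^{-1}\partial_\be(W_{\ka+\be}\,g)=\delta_{e_1}^{\ka}\delta_{e_2}^{\ka+e_1}\cdots\delta_{e_\ell}^{\ka+e_1+\dots+e_{\ell-1}}g .
$$
The word consisting of $r$ copies of $e$ is denoted by $re$. Derivatives are taken in the sense of distributions in the interior of $\triangle^d$. The following commutation relations appear for the triangle in \cite{X17,FKX}.

\begin{lem}\label{lem:comm}
For $\be\in\CE^\ell$ we have $\partial_\be\CV_m^\ka\subset\CV_{m-\ell}^{\ka+\be}$ and $\delta_\be\CV_{m-\ell}^{\ka+\be}\subset\CV_m^\ka$. If $f\in L^1(W_\ka)$ and $\partial_e^rf\in L^1(W_{\ka+re})$, then
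\begin{equation}\label{eq:comm}
\partial_e^r\proj_m^\ka f=\proj_{m-r}^{\ka+re}\partial_e^rf .
\end{equation}
\end{lem}

\begin{proof}
For polynomials, integration by parts gives $\la\partial_\be P,Q\ra_{\ka+\be}=\la P,\delta_\be Q\ra_\ka$. The inclusions follow, since $\partial_\be$ lowers the degree by at least $\ell$ and $\delta_\be$ raises it by at most $\ell$.

Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For a polynomial $Q$, apply $\partial_e^rf$ to the test function $h_\epsilon=W_{\ka+re}Q\prod_l\chi(x_l/\epsilon)$. By Leibniz's rule, $|\partial_e^rh_\epsilon|\le cW_\ka$ uniformly in $\epsilon$. Dominated convergence gives $\la\partial_e^rf,Q\ra_{\ka+re}=\la f,\delta_{re}Q\ra_\ka$. If $Q\in\CV_{m-r}^{\ka+re}$, the last expression equals $\la\proj_m^\ka f,\delta_{re}Q\ra_\ka=\la\partial_e^r\proj_m^\ka f,Q\ra_{\ka+re}$. This proves \eqref{eq:comm}.
\end{proof}

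Identity \eqref{eq:BJS} below is, in a different notation, the product formula for the differential operators of \cite{BJS1,BJS2}. We include its short proof.

\begin{lem}\label{lem:B}
For $\ell\in\NN$ and $P\in\CV_m^\ka$,
\begin{equation}\label{eq:BJS}
\sum_{\be\in\CE^\ell}\delta_\be\partial_\be P=\Lambda_\ell(m)P,\qquad\Lambda_\ell(m):=\prod_{s=0}^{\ell-1}(m-s)(m+s+|\ka|+d).
\end{equation}
If $\ell=(r-1)\binom{d+1}2+1$, there are operators $B_e$, independent of $m$, such that
\begin{equation}\label{eq:B}
B_e\CV_{m-r}^{\ka+re}\subset\CV_m^\ka,\qquad \sum_{e\in\CE}B_e\partial_e^rP=\Lambda_\ell(m)P .
\end{equation}
Each $B_e$ is a sum of terms $\delta_\be\partial_{\be'}$, where $\be\in\CE^\ell$ and $\be'$ arises from $\be$ by deleting $r$ copies of $e$.
\end{lem}

\begin{proof}
If $\be\in\CE^s$, then $\partial_\be P\in\CV_{m-s}^{\ka+\be}$ and $|\ka+\be|=|\ka|+2s$. By \eqref{eq:L},
$$
\sum_e\delta_{(\be,e)}\partial_{(\be,e)}P=\delta_\be L^{\ka+\be}\partial_\be P=(m-s)(m+s+|\ka|+d)\,\delta_\be\partial_\be P ,
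$$
and \eqref{eq:BJS} follows by induction. For the stated $\ell$, every word in $\CE^\ell$ contains some edge at least $r$ times. Assign the word to one such edge $e$, and let $B_e$ be the sum of $\delta_\be\partial_{\be'}$ over the words assigned to $e$. Then \eqref{eq:B} follows from \eqref{eq:BJS} and Lemma~\ref{lem:comm}.
\end{proof}

From now on $\ell$ has this value. The next lemma explains the number $N(d,r)$. Its proof is a divisibility argument of the kind familiar from the study of star configurations (cf.\ \cite{GHM}).

\begin{lem}\label{lem:N}
The largest degree of a polynomial $P$ on $\triangle^d$ satisfying $\partial_e^rP=0$ for all $e\in\CE$ is $N(d,r)$.
\end{lem}

\begin{proof}
Take $\alpha_i=\lfloor(r-1)/2\rfloor$ for all $i$, and add $1$ to $\alpha_0$ if $r$ is even. Then $\alpha_i+\alpha_j<r$ for $i\ne j$, so $x^\alpha$ is such a polynomial. Its degree is $N(d,r)$.

Conversely, the leading part of $P$ is a nonzero homogeneous polynomial $H$ on $\{y\in\RR^{d+1}:\sum y_i=0\}$, of degree less than $r$ in each edge direction. We show that $\deg H\le N(d,r)$ by induction on $d+r$. For $d=1$ this is clear, since $N(1,r)=r-1$. Let $d\ge2$. If $H$ does not vanish identically on some hyperplane $y_l=0$, then $\deg H\le N(d-1,r)\le N(d,r)$. Otherwise $H=y_0\cdots y_dH_1$. The product $y_0\cdots y_d$ has degree $2$ in each edge direction. Hence $r\ge3$, and $H_1$ has degree less than $r-2$ in each such direction. Thus $\deg H\le d+1+N(d,r-2)=N(d,r)$.
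\end{proof}

We turn to pointwise estimates. Let $\rho(x,y)=\arccos\sum_i\sqrt{x_iy_i}$, the geodesic distance between $\sqrt x$ and $\sqrt y$ on the unit sphere. Let $B(x,t)$ be the corresponding balls, and put $|B|_\ka=\int_BW_\ka$. As is well known,
\begin{equation}\label{eq:vol}
|B(x,t)|_\ka\sim t^d\prod_{i=0}^d(\sqrt{x_i}+t)^{2\ka_i+1},\qquad0<t\le\pi .
\end{equation}
Hence, for some $D>0$, we have $|B(x,st)|_\ka\le cs^D|B(x,t)|_\ka$ for $s\ge1$, and $|B(y,t)|_\ka\le c(1+\rho(x,y)/t)^D|B(x,t)|_\ka$. For $\nu\ge1$ and $\sigma>0$ define
$$
G^\ka_{\nu,\sigma}(x,y):=\frac{(1+\nu\rho(x,y))^{-\sigma}}{\sqrt{|B(x,1/\nu)|_\ka\,|B(y,1/\nu)|_\ka}},\qquad
\CG_{\nu,\sigma}h(x):=\int_{\triangle^d} G^\ka_{\nu,\sigma}(x,y)|h(y)|W_\ka(y)\,dy .
$$
It follows that
\begin{align}
G^\ka_{\nu,\sigma}(z,y)&\le c\,(1+\nu\rho(x,z))^{\sigma+D}G^\ka_{\nu,\sigma}(x,y),\label{eq:slow}\\
\ph_e^r(x)\ph_e^r(y)\,G^{\ka+re}_{\nu,\sigma}(x,y)&\le c\,G^\ka_{\nu,\sigma}(x,y).\label{eq:shift}
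\end{align}

We use the following known result. The heat kernel of $L^\ka$ obeys two-sided Gaussian bounds whenever all $\ka_i>-1$ \cite{KPX}, so the functional calculus of \cite[Theorem 3.4]{CKP} and \cite[Section 3]{KP} applies. It says that if $\tilde a\in C^\infty[0,\infty)$ is constant near $0$ and vanishes on $[3,\infty)$, then for all $\nu\ge1$ and $\sigma>0$ the kernel of $\tilde a(\nu^{-1}\sqrt{L^\ka})$ is bounded in absolute value by $cG^\ka_{\nu,\sigma}$. The constant depends on $\tilde a$ only through bounds for $\tilde a$ and finitely many of its derivatives. For $\ka_i\ge-1/2$, estimates of this type go back to \cite{IPX}.

Now let $a\in C^\infty[0,\infty)$ be constant on $[0,1/4]$ and vanish on $[2,\infty)$. Put $\theta=(|\ka|+d)/2$ and $\tilde a(t)=a\big(\sqrt{t^2+\theta^2/\nu^2}-\theta/\nu\big)$. For $\nu\ge\max\{1,16|\theta|\}$, this function is constant on $[0,1/8]$, vanishes on $[3,\infty)$, has derivatives bounded independently of $\nu$, and satisfies $\tilde a(\sqrt{\lambda_k}/\nu)=a(k/\nu)$ for all $k\ge0$. Therefore, for such $\nu$,
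\begin{equation}\label{eq:ker}
\text{the kernel $H$ of }\ \sum_{k\ge0}a(k/\nu)\proj_k^\ka\ \text{ satisfies }\ |H|\le c\,G^\ka_{\nu,\sigma},
\end{equation}
uniformly for $a$ in a bounded subset of $C^\infty$.

Derivatives of kernels are handled by a pointwise form of the Bernstein and Schur inequalities. For related estimates, see \cite{GX}.

\begin{lem}\label{lem:bern}
Let $\nu\ge1$, and let $\Omega>0$ satisfy $\Omega(z)\le A(1+\nu\rho(x,z))^\tau\Omega(x)$ for all $x,z\in\triangle^d$. Let $\Phi=x^{b/2}$ with $b\in\NN_0^{d+1}$. Suppose that $P$ is a polynomial of degree at most $3\nu$ with $|\Phi P|\le\Omega$. Then, with $c=c(A,\tau,b,\ka)$:
\begin{enumerate}
\item[(i)] the spherical gradient of $F(u)=u^bP(u_0^2,\dots,u_d^2)$ at $u=\sqrt x$ has length at most $c\nu\Omega(x)$;
\item[(ii)] $|\Phi\ph_e\partial_eP|\le c\nu\Omega$;
\item[(iii)] $|\Phi\ph_e^{-1}\delta_e^\ka P|\le c\nu\Omega$, provided $e=\{i,j\}$ and $b_i,b_j\ge1$.
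\end{enumerate}
\end{lem}

\begin{proof}
The map $u\mapsto(u_0^2,\dots,u_d^2)$ from the sphere to $(\triangle^d,\rho)$ does not increase distances. On a great circle through $\sqrt x$, the function $F$ is therefore a trigonometric polynomial $T$ of degree at most $M=(6+|b|)\nu$ with $|T(t)|\le A(1+\nu|t|)^\tau\Omega(x)$. Let $k$ be a Schwartz function whose Fourier transform equals $1$ on $[-1,1]$. Then $T'(0)=\int_\RR M^2k'(Mt)T(-t)\,dt$, which gives (i).

Next we claim that
\begin{equation}\label{eq:schur}
|\Phi P|\le c\nu\sqrt{x_i}\,\Omega\qquad\text{if }b_i\ge1 .
\end{equation}
This is trivial where $\sqrt{x_i}\ge1/\nu$. Elsewhere, join $\sqrt x$ to the set $u_i=0$, on which $F$ vanishes, by a geodesic of length at most $2\sqrt{x_i}$, and integrate (i).

At $u=\sqrt x$ we have
$$
(u_j\partial_{u_i}-u_i\partial_{u_j})F=2\Phi\ph_e\partial_eP+\Big(b_i\sqrt{x_j/x_i}-b_j\sqrt{x_i/x_j}\Big)\Phi P ,
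$$
so (i) and \eqref{eq:schur} give (ii). By \eqref{eq:delta},
$$
-\ph_e^{-1}\delta_e^\ka P=\ph_e\partial_eP+\Big((\ka_i+1)\sqrt{x_j/x_i}-(\ka_j+1)\sqrt{x_i/x_j}\Big)P ,
$$
so (ii) and \eqref{eq:schur} give (iii).
\end{proof}

Fix $\eta\in C^\infty[0,\infty)$ with $\eta=1$ on $[0,1/2]$ and $\eta=0$ on $[1,\infty)$. Put $\psi(t)=\eta(t/2)-\eta(t)$, which is supported in $[1/2,2]$. Fix an integer $\nu_0\ge8\ell$, so large that \eqref{eq:ker} applies for $\nu\ge\nu_0$ to $\ka$ and to every $\ka+re$. For $\nu\ge\nu_0$ define
\begin{gather*}
\eta_\nu:=\sum_m\eta(m/\nu)\proj_m^\ka,\qquad \eta_{\nu,e}:=\sum_m\eta(m/\nu)\proj_{m-r}^{\ka+re},\\
T_{\nu,e}:=B_e\sum_m\frac{\psi(m/\nu)}{\Lambda_\ell(m)}\proj_{m-r}^{\ka+re}.
\end{gather*}
If $f\in L^1(W_\ka)$ and $\partial_e^rf\in L^1(W_{\ka+re})$ for all $e$, then \eqref{eq:comm} and \eqref{eq:B} give
\begin{equation}\label{eq:repr}
\partial_e^r\eta_\nu f=\eta_{\nu,e}\partial_e^rf,\qquad\eta_{2\nu}f-\eta_\nu f=\sum_{e\in\CE}T_{\nu,e}\partial_e^rf .
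\end{equation}
Moreover, by \eqref{eq:B},
\begin{equation}\label{eq:deg}
T_{\nu,e}\Pi_{n-r}\subset\Pi_n,\qquad\text{and}\qquad T_{\nu,e}\Pi_{n-r}=\{0\}\ \text{ if }\nu\ge2n .
\end{equation}

\begin{lem}\label{lem:T}
For $\sigma>0$ and $\nu\ge\nu_0$, with $c$ independent of $\nu$,
\begin{align}
|\eta_\nu h|+\nu^{-r}|\ph_e^r\partial_e^r\eta_\nu h|&\le c\,\CG_{\nu,\sigma}h,\label{eq:T1}\\
|\ph_e^r\eta_{\nu,e}g|+\nu^r|T_{\nu,e}g|&\le c\,\CG_{\nu,\sigma}(\ph_e^rg).\label{eq:T2}
\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:slow}, for each fixed $y$, Lemma~\ref{lem:bern} applies to multiples of $\Omega=G^\ka_{\nu,\sigma}(\cdot,y)$. Thus \eqref{eq:T1} follows from \eqref{eq:ker} and $r$ applications of part (ii) to the kernel. The bound for $\eta_{\nu,e}$ follows from \eqref{eq:ker}, used for $\ka+re$ with $a(t)=\eta(t+r/\nu)$, and from \eqref{eq:shift}.

The functions $a(t)=\nu^{2\ell}\psi(t+r/\nu)/\Lambda_\ell(\nu t+r)$, $\nu\ge\nu_0$, are supported in $[1/4,2]$ and form a bounded set in $C^\infty$. Let $H$ be the kernel of $\sum_ka(k/\nu)\proj_k^{\ka+re}$, and put $P_y=\ph_e^r(y)H(\cdot,y)$. Then
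$$
T_{\nu,e}g(x)=\nu^{-2\ell}\int_{\triangle^d}(B_eP_y)(x)\,\ph_e^r(y)g(y)W_\ka(y)\,dy .
$$
By \eqref{eq:ker} and \eqref{eq:shift}, $|\ph_e^rP_y|\le c\Omega$. Consider a term $\delta_\be\partial_{\be'}$ of $B_e$. Since $\ph_\be=\ph_e^r\ph_{\be'}$, applying Lemma~\ref{lem:bern}(ii) $\ell-r$ times gives $|\ph_\be\partial_{\be'}P_y|\le c\nu^{\ell-r}\Omega$. Now apply part (iii) $\ell$ times, each time removing one factor of $\ph_\be$. We obtain $|\delta_\be\partial_{\be'}P_y|\le c\nu^{2\ell-r}\Omega$, which proves \eqref{eq:T2}.
\end{proof}

It remains to describe the weights. Let $\chi_B$ be the indicator function of $B$ and let $1/p+1/p'=1$. We write $w\in\CA_p$ if there are $\ka\in(-1,\infty)^{d+1}$ and $A>0$ such that
\begin{equation}\label{eq:Ap}
\|w\chi_B\|_p\,\|w^{-1}W_\ka\chi_B\|_{p'}\le A|B|_\ka\qquad\text{for every ball }B .
\end{equation}
For $p<\infty$ this says that $w^p/W_\ka$ is a Muckenhoupt $A_p$ weight on $(\triangle^d,\rho,W_\ka\,dx)$. In particular, $W_\ka^{1/p}\in\CA_p$ with $A=1$. By \eqref{eq:vol}, $W_\ka\in\CA_\infty$ if all $\ka_i\ge0$; this includes the uniform norm. Taking $B=\triangle^d$ shows that $L^p_w$ contains the polynomials and embeds continuously in $L^1(W_\ka)$. Given $w\in\CA_p$, we always form the operators above with a $\ka$ for which \eqref{eq:Ap} holds.

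\begin{lem}\label{lem:Ap}
If $w\in\CA_p$ and $\sigma\ge2D$, then $\|\CG_{\nu,\sigma}h\|_{p,w}\le c\|h\|_{p,w}$ for all $\nu\ge1$.
\end{lem}

\begin{proof}
Let $M_th(x)$ be the mean of $|h|$ over $B(x,t)$ with respect to $W_\ka$. A decomposition into dyadic annuli gives $\CG_{\nu,\sigma}h\le c\sum_{k\ge0}2^{k(3D/2-\sigma)}M_{2^k/\nu}h$. So it suffices to bound $M_t$ uniformly in $t$. Let $\{y_l\}$ be a maximal $t$-separated set. The balls $B(y_l,t)$ cover $\triangle^d$, and the balls $B_l=B(y_l,2t)$ have bounded overlap. By H\"older's inequality and \eqref{eq:Ap}, on $B(y_l,t)$ we have
$$
M_th\le c\,\|wh\chi_{B_l}\|_p\big/\|w\chi_{B_l}\|_p .
$$
Hence $\|w(M_th)\chi_{B(y_l,t)}\|_p\le c\|wh\chi_{B_l}\|_p$. Take the $\ell^p$ norm over $l$.
\end{proof}

\section{Best polynomial approximation in weighted spaces}\label{sec:3}

The Sobolev space that belongs to \eqref{eq:main} is
$$
W_p^r(w):=\{f\in L^p_w:\ \ph_e^r\partial_e^rf\in L^p_w\text{ for all }e\in\CE\}.
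$$
If $w\in\CA_p$, its elements satisfy the hypotheses of \eqref{eq:comm} and \eqref{eq:repr}. In the proofs of this section, $\|\cdot\|$ stands for $\|\cdot\|_{p,w}$.

\begin{thm}\label{thm:main}
Let $d,r\in\NN$, $1\le p\le\infty$ and $w\in\CA_p$. For $f\in W_p^r(w)$ and $n\ge N(d,r)$,
$$
E_n(f)_{p,w}\le\frac c{(n+1)^r}\sum_{e\in\CE}E_{n-r}(\partial_e^rf)_{p,\,w\ph_e^r},
$$
where $c$ does not depend on $f$ or $n$. For $0\le n<N(d,r)$ the inequality fails, whatever the constant.
\end{thm}

\begin{proof}
The last assertion follows from Lemma~\ref{lem:N}. For the first, take arbitrary $P_e\in\Pi_{n-r}$ and put
$$
g_e=\partial_e^rf-P_e,\qquad\Delta=\sum_e\|\ph_e^rg_e\|,\qquad\nu=\max\{n,\nu_0\}.
$$
By \eqref{eq:repr},
$$
\eta_{2^{k+1}\nu}f-\eta_{2^k\nu}f=\sum_eT_{2^k\nu,e}P_e+\sum_eT_{2^k\nu,e}\,g_e,\qquad k\ge0 .
$$
By \eqref{eq:deg}, the first sum on the right lies in $\Pi_n$, and it vanishes for $k\ge1$. By \eqref{eq:T2} and Lemma~\ref{lem:Ap}, the second has norm at most $c(2^k\nu)^{-r}\Delta$. Hence $\eta_{2^k\nu}f$ converges in $L^p_w$, and therefore in $L^1(W_\ka)$. The limit has the same moments as $f$, so it equals $f$. Summing over $k$, we find $Q\in\Pi_n$ such that
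\begin{equation}\label{eq:tail}
\|f-\eta_\nu f-Q\|\le c\,\nu^{-r}\Delta .
\end{equation}
If $n\ge\nu_0$, then $\eta_\nu f=\eta_nf\in\Pi_n$, so $E_n(f)_{p,w}\le cn^{-r}\Delta$.

Suppose that $N(d,r)\le n<\nu_0$. By \eqref{eq:tail}, it is enough to bound $\|\proj_m^\ka f\|$ by $c\Delta$ for the finitely many $m$ with $n<m\le\nu_0$. By Lemma~\ref{lem:N}, $\sum_e\|\ph_e^r\partial_e^rP\|$ is a norm on the finite dimensional space $\CV_m^\ka$. Since $\proj_{m-r}^{\ka+re}P_e=0$, identity \eqref{eq:comm} gives
$$
\|\proj_m^\ka f\|\le c\sum_e\|\ph_e^r\proj_{m-r}^{\ka+re}g_e\|\le c\sum_e\int_{\triangle^d}|\ph_e^rg_e|W_\ka\,dx\le c\Delta .
$$
In both cases the theorem follows on taking the infimum over the $P_e$.
\end{proof}

The polynomial of best approximation also approximates the derivatives.

\begin{cor}
Let $w\in\CA_p$, $f\in W_p^r(w)$ and $n\ge N(d,r)$. If $Q_n\in\Pi_n$ is a best approximation to $f$ in $L^p_w$, then
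$$
\sum_{e\in\CE}\|\ph_e^r\partial_e^r(f-Q_n)\|_{p,w}\le c\sum_{e\in\CE}E_{n-r}(\partial_e^rf)_{p,\,w\ph_e^r}.
$$
\end{cor}

\begin{proof}
Let $\nu=\nu_0(n+1)$, so that $\eta_\nu$ reproduces $\Pi_n$ and $\eta_{\nu,e}$ reproduces $\Pi_{n-r}$. For $P_e\in\Pi_{n-r}$, \eqref{eq:repr} gives
$$
\partial_e^r(f-Q_n)=(I-\eta_{\nu,e})(\partial_e^rf-P_e)+\partial_e^r\eta_\nu(f-Q_n).
$$
By Lemmas~\ref{lem:T} and \ref{lem:Ap}, $\|\ph_e^r\partial_e^r(f-Q_n)\|\le c\|\ph_e^r(\partial_e^rf-P_e)\|+c\nu^rE_n(f)_{p,w}$. Now apply Theorem~\ref{thm:main}.
\end{proof}

We can now answer the question from \cite{FKX}. The infimum defining $K_r^*$ is taken over $g\in W_p^r(w)$.

\begin{thm}\label{thm:K}
Let $d,r\in\NN$, $1\le p\le\infty$, $w\in\CA_p$ and $f\in L^p_w$. Then
\begin{align*}
E_n(f)_{p,w}&\le c\,K_r^*\big(f;(n+1)^{-1}\big)_{p,w},&&n\ge N(d,r),\\
K_r^*(f;n^{-1})_{p,w}&\le c\,n^{-r}\sum_{k=0}^n(k+1)^{r-1}E_k(f)_{p,w},&&n\ge1 .
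\end{align*}
\end{thm}

\begin{proof}
For $g\in W_p^r(w)$, Theorem~\ref{thm:main} gives
$$
E_n(f)_{p,w}\le\|f-g\|+c(n+1)^{-r}\sum_e\|\ph_e^r\partial_e^rg\|,
$$
which is the direct estimate. Next, \eqref{eq:T1} with $\nu=\nu_0m$ and Lemma~\ref{lem:Ap} yield the Bernstein inequality $\|\ph_e^r\partial_e^rP\|\le cm^r\|P\|$ for $P\in\Pi_m$, $m\ge1$. Let $Q_k\in\Pi_k$ be best approximations to $f$, and let $2^J\le n<2^{J+1}$. Applying the Bernstein inequality to $Q_1-Q_0$ and to $Q_{2^j}-Q_{2^{j-1}}$, we get
$$
\|\ph_e^r\partial_e^rQ_{2^J}\|\le cE_0(f)_{p,w}+c\sum_{j=1}^J2^{jr}E_{2^{j-1}}(f)_{p,w}.
$$
The inverse estimate follows from the choice $g=Q_{2^J}$ and the monotonicity of $E_k$.
\end{proof}

The following comparison is due to \cite{DHW} for $r=2$, and to \cite{FKX} for $d=p=2$. In the definition of $K_r$, the statement $(L^\ka)^{r/2}g=h$ means that $\proj_m^\ka h=\lambda_m^{r/2}\proj_m^\ka g$ for all $m$.

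\begin{thm}
Let $d,r\in\NN$, $1<p<\infty$ and $w=W_\ka^{1/p}$. For $f\in L^p_w$ and $0<t\le1$,
$$
c^{-1}K_r^*(f;t)_{p,w}\le K_r(f;t)_{p,w}\le c\big(K_r^*(f;t)_{p,w}+t^r\|f\|_{p,w}\big).
$$
\end{thm}

\begin{proof}
Write $L=L^\ka$. Since polynomials are dense, $\eta_\nu g\to g$ in $L^p_w$. Also $L^{r/2}\eta_\nu g=\eta_\nu L^{r/2}g$ and $\partial_e^r\eta_\nu g=\eta_{\nu,e}\partial_e^rg$. By Lemmas~\ref{lem:T} and \ref{lem:Ap}, restricting the infimum to polynomials therefore changes either $K$-functional by at most a constant factor. As $t^r\|P\|\le t^r\|f\|+\|f-P\|$, it suffices to prove, for polynomials $P$,
\begin{equation}\label{eq:riesz}
\|\ph_e^r\partial_e^rP\|\le c\|L^{r/2}P\|,\qquad\|L^{r/2}P\|\le c\sum_e\|\ph_e^r\partial_e^rP\|+c\|P\| .
\end{equation}
For $\nu=2^k\nu_0$, $k\ge0$, define
$$
R_{\nu,e}h=\ph_e^r\partial_e^r\sum_m\psi(m/\nu)\lambda_m^{-r/2}\proj_m^\ka h,\qquad S_{\nu,e}h=L^{r/2}T_{\nu,e}(\ph_e^{-r}h).
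$$
By \eqref{eq:repr}, with finite sums over $\nu$,
\begin{align*}
\ph_e^r\partial_e^rP&=\ph_e^r\partial_e^r\eta_{\nu_0}P+\sum_\nu R_{\nu,e}L^{r/2}P,\\
L^{r/2}P&=L^{r/2}\eta_{\nu_0}P+\sum_e\sum_\nu S_{\nu,e}(\ph_e^r\partial_e^rP).
\end{align*}
The terms with $\eta_{\nu_0}$ involve finitely many projections, and they are bounded by $c\|L^{r/2}P\|$ and $c\|P\|$ respectively. So \eqref{eq:riesz} follows if finite sums of the $R_{\nu,e}$, and of the $S_{\nu,e}$, are uniformly bounded on $L^p(W_\ka)$.

Let $k_\nu$ be the kernel of $R_{\nu,e}$ or $S_{\nu,e}$ with respect to $W_\ka$. The proof of Lemma~\ref{lem:T}, with $\psi(m/\nu)$ multiplied by the smooth factor $(\lambda_m/\nu^2)^{\pm r/2}$, gives $|k_\nu|\le cG^\ka_{\nu,\sigma}$ for every $\sigma$. In particular, each of these operators is bounded on $L^2(W_\ka)$, uniformly in $\nu$. Each is also block diagonal with respect to the two orthogonal decompositions
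$$
L^2(W_\ka)=\bigoplus_m\CV_m^\ka=\bigoplus_m\ph_e^r\CV_{m-r}^{\ka+re},
$$
and its $m$th block vanishes unless $\nu/2<m<2\nu$. Hence the finite sums are uniformly bounded on $L^2(W_\ka)$.

In each variable, $k_\nu$ is a polynomial of degree at most $2\nu$, possibly multiplied by $\ph_e^r$. By Lemma~\ref{lem:bern}(i), its spherical gradients in $\sqrt x$ and $\sqrt y$ are bounded by $c\nu G^\ka_{\nu,\sigma}$. Take $\sigma$ large and sum over $\nu$, using the doubling and reverse doubling properties contained in \eqref{eq:vol}. For every finite sum $k$ of the $k_\nu$ we obtain
$$
|k(x,y)|+\rho(x,y)\big(|\nabla_{\sqrt x}\,k(x,y)|+|\nabla_{\sqrt y}\,k(x,y)|\big)\le c\,\big|B(y,\rho(x,y))\big|_\ka^{-1}.
$$
These are the standard Calder\'on--Zygmund estimates on the space of homogeneous type $(\triangle^d,\rho,W_\ka\,dx)$. Together with the $L^2$ bound they imply the $L^p$ bound for $1<p<\infty$ \cite[Chapter III]{CW}.
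\end{proof}

\begin{rem}\label{rem:sharp}
Theorem~\ref{thm:main} extends neither to $p<1$ nor to all doubling weights. Let $f_\epsilon(x)=h_\epsilon(x_0-x_1)$, where $h_\epsilon$ is a mollification of $t_+^{r-1}$ at scale $\epsilon$. Let $w=|x_0-x_1|^b$ with $b\ge0$, so that $w^p$ is doubling. Then $\|\partial_e^rf_\epsilon\|_{p,w}\le c\epsilon^{b+1/p-1}$, while $f_\epsilon$ converges to a function that is not a polynomial. Hence \eqref{eq:main} fails for every $n$ if $b>1-1/p$. This includes $w=1$ with $0<p<1$.
\end{rem}

For an arbitrary doubling weight $v$ on $(\triangle^d,\rho)$, the estimate survives after the averaging that Mastroianni and Totik \cite{MT} introduced on the interval. Let $v_n(x)$ be the Lebesgue mean of $v$ over $B(x,1/n)$.

\begin{thm}
Let $v$ be a doubling weight, $1\le p<\infty$ and $n\ge\max\{1,N(d,r)\}$. Then \eqref{eq:main} holds for $w=v_n^{1/p}$ and $f\in W_p^r(w)$, with $c$ depending only on $d$, $r$, $p$ and the doubling constant of $v$.
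\end{thm}

\begin{proof}
Doubling gives $w(x)\le c(1+n\rho(x,y))^sw(y)$, with $c$ and $s$ independent of $n$. For $n<\nu_0$ the weight is thus comparable to a constant, and Theorem~\ref{thm:main} for $w=1$ applies. For $n\ge\nu_0$, take $\ka=0$. If $\nu\ge n$, then $w\,\CG_{\nu,\sigma+s}h\le c\,\CG_{\nu,\sigma}(wh)$ pointwise. By Lemma~\ref{lem:Ap} for the weight $1$, the operators $\CG_{\nu,\sigma+s}$ are bounded on $L^p_w$, uniformly in $n$ and $\nu\ge n$. The proof of \eqref{eq:tail} uses only these values of $\nu$, so it goes through unchanged.
\end{proof}

We end this section with the best constant in $L^2$. Define
\begin{equation}\label{eq:gamma}
\gamma_{d,r}:=\min\Big\{\sum_{i<j}|u_iv_j-u_jv_i|^r:\ u,v\in\RR^{d+1}\text{ orthonormal}\Big\}.
\end{equation}

\begin{thm}\label{thm:const}
Let $p=2$ and $w=W_\ka^{1/2}$. For $n\ge N(d,r)$, let $c_n$ be the least constant $c$ for which \eqref{eq:main} holds for all $f\in W_2^r(w)$. Then
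$$
\lim_{n\to\infty}c_n=1/\gamma_{d,r}.
$$
For $d=2$ the limit is $\max\{1,3^{r/2-1}\}$.
\end{thm}

\begin{proof}
Put
\begin{equation}\label{eq:mu}
\mu_m:=\min\Big\{\sum_{e\in\CE}\|\partial_e^rP\|_{\ka+re}:\ P\in\CV_m^\ka,\ \|P\|_\ka=1\Big\},
\end{equation}
and let $f_m=\proj_m^\ka f$. By \eqref{eq:comm}, Parseval's identity and Minkowski's inequality,
$$
\sum_eE_{n-r}(\partial_e^rf)_{2,w\ph_e^r}=\sum_e\Big(\sum_{m>n}\|\partial_e^rf_m\|_{\ka+re}^2\Big)^{1/2}\ge\Big(\sum_{m>n}\mu_m^2\|f_m\|_\ka^2\Big)^{1/2}.
$$
Testing with $f\in\CV_m^\ka$, $m>n$, we conclude that $c_n=(n+1)^r/\inf_{m>n}\mu_m$. It remains to apply Theorem~\ref{thm:band} and Proposition~\ref{prop:gamma}.
\end{proof}

\section{A family of band matrices}\label{sec:4}

This section supplies the asymptotic result used in the last proof.

\begin{thm}\label{thm:band}
The numbers \eqref{eq:mu} satisfy $\lim_{n\to\infty}n^{-r}\inf_{m>n}\mu_m=\gamma_{d,r}$.
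\end{thm}

The proof rests on two lemmas, which represent the operators $L_e:=\delta_e^\ka\partial_e$ by band matrices that nearly commute. We allow complex coefficients; by Minkowski's inequality this does not change $\mu_m$. The monomials $x^\alpha$ with $\alpha\in\NN_0^{d+1}$ and $|\alpha|=m$ form a basis of $\Pi_m$. Let $[\cdot,\cdot]$ be the inner product on $\Pi_m$ in which they are orthogonal and
$$
[x^\alpha,x^\alpha]=h_\alpha:=\prod_i\alpha_i!\,(\ka_i+1)_{\alpha_i},
$$
where $(a)_k$ is the Pochhammer symbol.

\begin{lem}\label{lem:fischer}
The spaces $\CV_k^\ka$, $0\le k\le m$, are mutually orthogonal for $[\cdot,\cdot]$. On each of them, $[\cdot,\cdot]$ is a positive multiple of $\la\cdot,\cdot\ra_\ka$.
\end{lem}

\begin{proof}
We have $\la P,Q\ra_\ka=[MP,Q]$, where $MP=\sum_{|\alpha|=m}h_\alpha^{-1}\la P,x^\alpha\ra_\ka x^\alpha$. This is a multiple of the Bernstein--Durrmeyer operator, and we recall the standard argument that diagonalizes it. For $|\beta|=k\le m$, the Dirichlet integral gives
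$$
Mx^\beta=c_{m,k}\sum_{|\alpha|=m}\binom m\alpha x^\alpha\prod_i(\ka_i+1+\alpha_i)_{\beta_i},\qquad c_{m,k}>0 .
$$
By the formula for the factorial moments of the multinomial distribution, the sum equals $m(m-1)\cdots(m-k+1)x^\beta$ modulo $\Pi_{k-1}$. So $M$ preserves $\Pi_k$ and acts on $\Pi_k/\Pi_{k-1}$ as a positive scalar. Being symmetric for $\la\cdot,\cdot\ra_\ka$, it acts on $\CV_k^\ka$ as that scalar.
\end{proof}

Put $X_e=m^{-2}L_e$, acting on $\Pi_m$. Let $\Sigma\subset\RR^\CE$ be the compact set of all points
$$
\xi(s,\zeta):=\big(s_is_j|\zeta_i-\zeta_j|^2\big)_{\{i,j\}\in\CE},\qquad s\in\triangle^d,\quad\zeta\in\mathbb T^{d+1},
$$
where $\mathbb T$ is the unit circle. For a product $Y=X_{e_1}\cdots X_{e_k}$, write $Y(\xi)=\xi_{e_1}\cdots\xi_{e_k}$. The next lemma is proved by the usual method of localizing and freezing coefficients.

\begin{lem}\label{lem:symbol}
The following hold for large $m$, with implied constants depending only on $d$, $\ka$ and the length of $Y$.
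\begin{enumerate}
\item[(i)] For each $b\in\Pi_m$ with $[b,b]=1$, there is a probability measure $\omega$ on $\Sigma$ such that $[Yb,b]=\int Y(\xi)\,d\omega(\xi)+O(m^{-1/2})$ for every product $Y$.
\item[(ii)] For each $\xi\in\Sigma$, there is $b\in\Pi_m$ with $[b,b]=1$ such that $[Yb,b]=Y(\xi)+O(m^{-1/2})$ for every product $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:delta},
\begin{align*}
L_ex^\alpha={}&\big(2\alpha_i\alpha_j+(\ka_i+1)\alpha_j+(\ka_j+1)\alpha_i\big)x^\alpha\\
&-\alpha_i(\alpha_i+\ka_i)x^{\alpha-\one_i+\one_j}-\alpha_j(\alpha_j+\ka_j)x^{\alpha+\one_i-\one_j}.
\end{align*}
In the orthonormal basis $x^\alpha/\sqrt{h_\alpha}$, the diagonal entry in column $\alpha$ is $2\alpha_i\alpha_j+O(m)$. The other two entries in that column are
$$
-\sqrt{\alpha_i(\alpha_i+\ka_i)(\alpha_j+1)(\alpha_j+1+\ka_j)}=-\alpha_i\alpha_j+O(m)
$$
and the same expression with $i$ and $j$ exchanged. These estimates are uniform, also when some $\alpha_l$ vanish.

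Using this basis, identify $\Pi_m$ with the sequences supported in $\{\alpha\ge0\}$ on the lattice $Z=\{\alpha\in\mathbb Z^{d+1}:\sum\alpha_i=m\}\cong\mathbb Z^d$. Let $U_e$ be the shift by $\one_j-\one_i$ on $\ell^2(Z)$. For $s\in\triangle^d$ put $X_e^s=s_is_j(2-U_e-U_e^{-1})$, and let $Y^s$ be the corresponding product. All these operators, and the $X_e$, are bounded uniformly in $m$.

Let $R=\lceil\sqrt m\,\rceil$. If $b\in\Pi_m$ is supported within distance $O(R)$ of $ms$, the formulas for the entries give $\|(X_e-X_e^s)b\|_{\ell^2}\le c(R/m)\|b\|_{\ell^2}$. The vector $X_eb$ is again of this kind. Replacing one factor at a time, and then using Plancherel's theorem with $\hat b(\zeta)=\sum b_\alpha\zeta^\alpha$, we obtain
\begin{equation}\label{eq:freeze}
[Yb,b]=\la Y^sb,b\ra_{\ell^2}+O(R/m)[b,b],\qquad\la Y^sb,b\ra_{\ell^2}=\int_{\mathbb T^{d+1}}Y(\xi(s,\zeta))\,|\hat b(\zeta)|^2d\zeta .
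\end{equation}

For (i), let $\chi$ run over the indicator functions of all translates of $\{1,\dots,R\}^d$ in $Z\cong\mathbb Z^d$. Then $R^{-d}\sum_\chi\chi=1$. The matrix $R^{-d}\sum_\chi\chi Y\chi$ arises from $Y$ by multiplying the $(\alpha,\beta)$ entry by $\prod_{l=1}^d(1-|\alpha_l-\beta_l|/R)_+$. Since $Y$ has bounded entries and bounded bandwidth,
$$
[Yb,b]=R^{-d}\sum_\chi[Y\chi b,\chi b]+O(1/R).
$$
Apply \eqref{eq:freeze} to each nonzero $\chi b$, with $ms$ a point of its support. The resulting measures on $\Sigma$, multiplied by $R^{-d}$, add up to a probability measure that does not depend on $Y$.

For (ii), let $\xi=\xi(s,\zeta)$. Choose a translate of $\{1,\dots,R\}^d$ that lies in $\{\alpha\ge0\}$ and within distance $O(R)$ of $ms$. Let $b_\alpha=R^{-d/2}\zeta^{-\alpha}$ on this cube and $b_\alpha=0$ elsewhere. Then $Y^sb=Y(\xi)b$ outside a set of $O(R^{d-1})$ points, so $\la Y^sb,b\ra_{\ell^2}=Y(\xi)+O(1/R)$. Now use \eqref{eq:freeze}.
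\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
Write $\gamma=\gamma_{d,r}$ and $A_e=\delta_{re}\partial_e^r$. Differentiating \eqref{eq:delta} gives $\partial_e\delta_e^\ka=\delta_e^{\ka+e}\partial_e+\ka_i+\ka_j+2$. By induction,
$$
A_e=\prod_{s=0}^{r-1}\big(L_e-s(s+\ka_i+\ka_j+1)\big),
$$
so that $m^{-2r}A_e=X_e^r+O(m^{-2})$ on $\Pi_m$. The operator $A_e$ preserves each $\CV_k^\ka$, and $\la A_eP,P\ra_\ka=\|\partial_e^rP\|_{\ka+re}^2$. By Lemma~\ref{lem:fischer}, for $k\le m$,
\begin{equation}\label{eq:mu2}
\mu_k=\min\Big\{\sum_e[A_eb,b]^{1/2}:\ b\in\CV_k^\ka,\ [b,b]=1\Big\}.
\end{equation}

If $u_l+\mathrm iv_l=\sqrt{2s_l}\,\zeta_l^{1/2}$, then $\xi_e(s,\zeta)=(u_iv_j-u_jv_i)^2$. Thus $\Sigma$ consists of the vectors of squared $2\times2$ minors of the pairs $u,v$ with $|u|^2+|v|^2=2$. Orthonormalizing a pair multiplies all its minors by one common factor, and for an orthonormal pair the squared minors sum to $1$. Hence
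\begin{equation}\label{eq:sym}
\sum_e\xi_e^{r/2}\ge\gamma\Big(\sum_e\xi_e\Big)^{r/2},\qquad\xi\in\Sigma,
\end{equation}
with equality at some $\xi^*\in\Sigma$ for which $\sum_e\xi_e^*=1$.

For the lower bound, let $b$ be extremal in \eqref{eq:mu2} with $k=m$, and take $\omega$ from Lemma~\ref{lem:symbol}(i). Since $\sum_eX_e=m^{-2}L^\ka$, we have $\int(\sum_e\xi_e)^rd\omega=(\lambda_m/m^2)^r+o(1)=1+o(1)$. By Minkowski's inequality and \eqref{eq:sym},
$$
\frac{\mu_m}{m^r}=\sum_e\Big(\int\xi_e^r\,d\omega\Big)^{1/2}+o(1)\ge\Big(\int\Big(\sum_e\xi_e^{r/2}\Big)^2d\omega\Big)^{1/2}+o(1)\ge\gamma+o(1).
$$

For the upper bound, fix $\epsilon>0$ and let $m=\lceil(1+\epsilon)n\rceil$. Take $b$ from Lemma~\ref{lem:symbol}(ii) for $\xi^*$, and write $b=\sum_{k\le m}b_k$ with $b_k\in\CV_k^\ka$. Then
$$
\sum_km^{-2}\lambda_k[b_k,b_k]=\sum_e[X_eb,b]=1+o(1).
$$
Here $m^{-2}\lambda_k\le1+o(1)$ for $k\le m$, and $m^{-2}\lambda_k\le(1+\epsilon)^{-2}+o(1)$ for $k\le n$. It follows that $\sum_{k>n}[b_k,b_k]\to1$. By Minkowski's inequality and \eqref{eq:mu2},
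$$
m^r(\gamma+o(1))=\sum_e[A_eb,b]^{1/2}\ge\Big(\sum_k\mu_k^2[b_k,b_k]\Big)^{1/2}\ge(1-o(1))\inf_{k>n}\mu_k .
$$
Thus $\limsup_n n^{-r}\inf_{k>n}\mu_k\le(1+\epsilon)^r\gamma$, and $\epsilon$ is arbitrary.
\end{proof}

We have no closed formula for the minimum \eqref{eq:gamma} in general, but it can be evaluated in the following cases.

\begin{prop}\label{prop:gamma}
We have $\gamma_{d,1}=\gamma_{d,2}=\gamma_{1,r}=1$ and $\gamma_{2,r}=\min\{1,3^{1-r/2}\}$. For $d\ge2$ and $r\ge4$,
$$
\gamma_{d,r}\ge\big(3/(d+1)^2\big)^{r/2-1},
$$
with equality if $r=4$ or if $3$ divides $d+1$.
\end{prop}

\begin{proof}
The minors $q_e=u_iv_j-u_jv_i$ satisfy $\sum_eq_e^2=1$, and only one of them is nonzero when $u,v$ are coordinate vectors. For $d=2$ they are, up to sign, the coordinates of $u\times v$, which is an arbitrary unit vector. This proves the first sentence.

Put $z_l=u_l+\mathrm iv_l$. The minors do not change when $SL_2(\RR)$ acts on the plane containing the $z_l$. Since the $z_l$ span that plane, $\sum|z_l|^4$ attains a minimum on the orbit, and we move the $z_l$ to such a point. Differentiating along $z\mapsto z+t\bar z$, $t\in\mathbb C$, gives $\sum|z_l|^2z_l^2=0$. From the Fourier expansions of $\sin^2$ and $\sin^4$ we get
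\begin{align*}
1=\sum_eq_e^2&=\tfrac14\Big(\sum|z_l|^2\Big)^2-\tfrac14\Big|\sum z_l^2\Big|^2\le\tfrac{d+1}4\sum|z_l|^4,\\
\sum_eq_e^4&=\tfrac3{16}\Big(\sum|z_l|^4\Big)^2+\tfrac1{16}\Big|\sum z_l^4\Big|^2\ge\frac3{(d+1)^2}.
\end{align*}
For $r\ge4$, Jensen's inequality with the weights $q_e^2$ gives $\sum|q_e|^r\ge(\sum q_e^4)^{r/2-1}$, and the lower bound follows. For $r=4$ it is attained by $z_l=\sqrt{2/(d+1)}\exp(\pi\mathrm il/(d+1))$. If $3$ divides $d+1$, it is attained by $z_l=\sqrt{2/(d+1)}\exp(\pi\mathrm il/3)$, for which every nonzero $q_e^2$ equals $3/(d+1)^2$.
\end{proof}

\end{document}
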